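# A short proof of metastability for the one-dimensional system of spiking neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** André proved that the extinction time of a nearest-neighbour system of leaky spiking neurons, divided by its mean, is asymptotically exponential whenever the leak rate is below a positive critical value. We give a short, elementary and self-contained proof, with the same critical value. It uses neither invariant measures nor ergodic theorems, and needs no estimate of a coupling time.

## 1. The result

Give each site $x\in\mathbb Z$ a Poisson process of *spike marks* of rate $1$ and a Poisson process of *leak marks* of rate $\gamma>0$, all independent. Almost surely no two marks are simultaneous.

Let $I=\{-N,\dots,N\}$. In the model of Ferrari, Galves, Grigorescu and Löcherbach [9], the set $\xi_t\subset I$ of active neurons starts from $\xi_0=I$ and evolves as follows.

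- At a leak mark at $x$, the site $x$ is removed.
- At a spike mark at an active site $x$, the site $x$ is removed and its neighbours in $I$ are added.

The extinction time is $\tau_N=\inf\{t:\xi_t=\emptyset\}$.

The *dual process* on an interval $J\subset\mathbb Z$ is a set of occupied sites of $J$, with the following rules.

- At a leak mark at $x\in J$, the site $x$ becomes vacant.
- At a spike mark at $x\in J$, the site $x$ becomes occupied if it has an occupied neighbour, and vacant otherwise.

Let $\theta(\gamma)$ be the probability that the dual process on $\mathbb Z_+=\{0,1,\dots\}$, started from $\{0\}$, never becomes empty. Adding leak marks can only shrink the process, so $\theta$ is nonincreasing. Put
$$\gamma_c'=\sup\{\gamma:\theta(\gamma)>0\}.$$
This is the critical value for which André proves his theorem [1, Sections 4.2 and 6].

**Theorem.**

**(a)** *If $\gamma>0$ and $\theta(\gamma)>0$, and in particular if $0<\gamma<\gamma_c'$, then*
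$$\lim_{N\to\infty}\ \sup_{s\ge0}\ \bigl|\mathbb P(\tau_N>s\,\mathbb E\tau_N)-e^{-s}\bigr|=0 .$$

**(b)** *We have $\gamma_c'\ge 1/5000$.*

### Previous work

The exponential limit for $0<\gamma<\gamma_c'$ and the positivity of $\gamma_c'$ are due to André [1]. His is the only proof I know for this model. Later work treats $\gamma>1$ and the complete graph [3], and temporal averages before extinction [2].

André follows the approach developed for the contact process by Cassandro, Galves, Olivieri and Vares [5] and Schonmann [16]. He shows that, at a given time, a surviving configuration is likely to be dense on both sides of the origin, and that such a configuration is as good as the full one. The proof uses:

- the upper invariant measures of the process and its dual, on the line and on the half-line, and their extremality;
- a spatial ergodic theorem;
- four coupling lemmas;
- an auxiliary normalisation by a quantile of $\tau_N$;
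- a continuous-time contour argument, to show that $\gamma_c'>0$.

For the contact process there is a second approach, due to Mountford [13] and extended to general graphs in [15]. It needs a quantitative bound on a coupling time, and a lower bound of larger order on the extinction time.

### What is new

The contribution is the proof. We work only with the dual process, and we call a configuration good as soon as it has many particles, wherever they are. We never show that bad configurations are unlikely at a given time. We only bound the *total expected time* spent in them, which is easy because a small configuration has a fair chance of dying at once. This gives the memoryless property in integrated form, and a linear differential equation finishes the argument.

None of the five ingredients listed above is needed. Sections 2–4 contain the whole proof and quote no result on particle systems or percolation.

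Several of the tools are borrowed.

- Duality and paths go back to Harris [10].
- Path crossing, and the split into good and bad configurations, are standard in this subject [1, 5, 16].
- Comparing a survival function with its integrated tail is a classical method of exponential approximation [4, 14].
- Section 4 uses a block comparison with oriented percolation, as in [8], and the first-moment argument of Lipschitz percolation [6].

An optional appendix shows, by classical methods, that $\gamma_c'$ equals the critical value on the full line.

## 2. Duality and paths

Write $\eta^B_t$ for the dual process on $I$ started from $B\subset I$, and $\sigma^B$ for its extinction time. Put
$$\eta_t=\eta^I_t,\qquad G(t)=\mathbb P(\sigma^I>t),\qquad m=\int_0^\infty G(t)\,dt .$$

**Duality.** Each mark acts on $\xi$ by a map $M$ and on the dual by a map $M^*$. For $A,B\subset I$,
$$M(A)\cap B\ne\emptyset\iff A\cap M^*(B)\neq\emptyset .$$
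Indeed, for a leak at $x$, both sides say that $A\cap B$ contains a site other than $x$. For a spike at $x$, both sides say that either this holds, or $x\in A$ and $B$ contains a neighbour of $x$.

Apply this to the marks in $I\times[0,t]$ one at a time, starting from $A=B=I$. Reversing the order of these marks preserves their law, so
$$\mathbb P(\tau_N>t)=G(t),\qquad \mathbb E\tau_N=m. \tag{1}$$

**Paths.** A *path* is a right-continuous, piecewise constant function from a time interval to $\mathbb Z$ that obeys two rules. It may jump only to a neighbouring site $y$, and only at a spike mark of $y$. It may not remain at a site through a mark of that site.

The dual process on $J$ started from $B$ consists, at time $t$, of the endpoints of the paths in $J$ that start in $B$ at time $0$. For finite $J$ this follows by induction on the marks, and for infinite $J$ it is the usual construction. In particular $\sigma^B\le\sigma^I$.

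**Crossing.** *If two paths satisfy $\pi(a)\le\rho(a)$ and $\pi(b)\ge\rho(b)$, they meet during $[a,b]$.* Indeed, $\pi-\rho$ changes by at most $1$ at a time, unless both paths jump at once, in which case they land on the same site. Following one path up to the meeting time and the other afterwards gives a path.

## 3. Proof of (a)

**Lemma 1 (little time is spent in small sets).** *For all $N$ and $K$,*
$$\int_0^\infty\mathbb P(0<|\eta_t|\le K)\,dt\le C_K:=\Bigl(\frac{e^3}{1-e^{-\gamma}}\Bigr)^K .$$

*Proof.* Condition on $\eta_t=B$, where $0<|B|\le K$. With probability at least $1/C_K$, during $(t,t+1]$ every site of $B$ has a leak mark and no site within distance $1$ of $B$ has a spike mark. In that case $\eta_{t+1}=\emptyset$. Hence
$$\mathbb P(0<|\eta_t|\le K)\le C_K\bigl(G(t)-G(t+1)\bigr).$$
The integral of $G(t)-G(t+1)$ over any interval $[0,T]$ is at most $\int_0^1G\le1$. ∎

Taking $K=|I|$ shows that $m<\infty$. In particular, the dual process on a finite interval dies almost surely.

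**Lemma 2 (large sets last as long as the full set).** *Suppose $\theta=\theta(\gamma)>0$. For every $\varepsilon>0$ there is $K$, independent of $N$, such that*
$$\mathbb P(\sigma^B\ne\sigma^I)\le\varepsilon\qquad\text{for all }B\subset I\text{ with }|B|\ge K .$$

*Proof.* For $x\in\mathbb Z$, let $R_x$ be the supremum of the distances from $x$ reached by paths that start at $(x,0)$ and stay in $[x,\infty)$. Define $L_x$ in the same way with $(-\infty,x]$. All these variables have the same law. Since the dual cannot survive inside a finite interval, $\mathbb P(R_0=\infty)\ge\theta$.

We claim that
$$\sigma^B=\sigma^I\quad\text{if there are }x<y\text{ in }B\text{ with }R_x=L_y=\infty. \tag{2}$$
Let $t<\sigma^I$, so that there is a path $\rho$ in $I$ defined on $[0,t]$. Either $\rho(0)\ge x$ or $\rho(0)\le y$, and by symmetry we may assume the former. Since $R_x=\infty$, there is a path $\pi$ in $I$ from $(x,0)$ to $(N,u)$ for some $u$. If $u\ge t$, then $\pi(t)\in\eta^B_t$. If $u<t$, then $\pi(0)\le\rho(0)$ and $\pi(u)\ge\rho(u)$, so crossing gives $\rho(t)\in\eta^B_t$. In both cases $t<\sigma^B$, which proves (2).

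Choose $k$ with $(1-\theta)^k\le\varepsilon/4$, and then $d$ with $k\,\mathbb P(d\le R_0<\infty)\le\varepsilon/4$. Put $K=2k(d+1)$. A set $B$ with $|B|\ge K$ contains points $x_1<\dots<x_{2k}$ with gaps larger than $d$.

The event $\{R_{x_i}<d\}$ depends only on the marks at the sites of $[x_i,x_i+d]$. These intervals are disjoint, so the events are independent. Therefore
$$\mathbb P(R_{x_i}<\infty\text{ for all }i\le k)\le \mathbb P(R_0<d)^k+k\,\mathbb P(d\le R_0<\infty)\le\varepsilon/2 .$$
Likewise $\mathbb P(L_{x_i}<\infty\text{ for all }i>k)\le\varepsilon/2$. Now apply (2). ∎

*Proof of (a).* Fix $\varepsilon>0$ and take $K$ from Lemma 2. By the Markov property at time $t$,
$$G(t)G(s)-G(t+s)=\sum_{B\neq\emptyset}\mathbb P(\eta_t=B)\,\bigl[\mathbb P(\sigma^I>s)-\mathbb P(\sigma^B>s)\bigr].$$
The bracket lies in $[0,1]$, and it is at most $\varepsilon$ when $|B|\ge K$. Thus
$$0\le G(t)G(s)-G(t+s)\le\varepsilon\,G(t)+\mathbb P(0<|\eta_t|\le K).$$
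Integrate over $t\ge0$, divide by $m$, and use Lemma 1. With $H(s)=\frac1m\int_s^\infty G$ and $\delta=\varepsilon+C_K/m$, this gives
$$0\le G(s)-H(s)\le\delta. \tag{3}$$

Since $H'=-G/m$, we have
$$\bigl(e^{s/m}H(s)\bigr)'=-\tfrac1m\,e^{s/m}\bigl(G(s)-H(s)\bigr).$$
Integrating from $0$, where $H(0)=1$, and using (3), we obtain
$$-\delta\le H(s)-e^{-s/m}\le0. \tag{4}$$
Adding (3) and (4) yields
$$\sup_{s\ge0}\,\bigl|G(s)-e^{-s/m}\bigr|\le\varepsilon+\frac{C_K}{m}.$$

Finally, a site with no mark up to time $t$ is still occupied at time $t$. Hence
$$G(t)\ge1-\bigl(1-e^{-(1+\gamma)t}\bigr)^{2N+1}\longrightarrow1$$
for each $t$ as $N\to\infty$, and so $m\to\infty$. Since $C_K$ does not depend on $N$ and $\varepsilon$ is arbitrary, (a) follows from (1). ∎

## 4. Proof of (b)

Let $\gamma\le1/5000$ and consider the dual process on $\mathbb Z_+$. Started from $\{0\}$, it jumps first to $\{0,1\}$ with positive probability, so we may start it from $\{0,1\}$. We use the observation, made in [9], that a spike mark cannot vacate a site with an occupied neighbour.

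**Bricks.** Let $\Lambda=\{(j,k)\in\mathbb Z_+^2: j+k\text{ even}\}$. To $(j,k)\in\Lambda$ attach the space-time *brick*
$$\{2j,2j+1\}\times(16k,16k+32].$$
Call a brick *open* if it contains no leak mark and each of its two sites has a spike mark in each of the first two quarters of its time interval. Otherwise call it *closed*. The bricks are disjoint, so they are closed independently, each with probability at most
$$64\gamma+4e^{-8}<4^{-3}.$$

Call a brick *full* if both its sites are occupied throughout the second half of its time interval. The brick $(0,0)$ is full if it is open.

If $(j,k)$ is full and $(j\pm1,k+1)$ is open, then the latter brick is also full. Indeed, throughout its first half, one of its sites has an occupied neighbour in the brick $(j,k)$. That site becomes occupied during the first quarter and stays so. The other site is then occupied by the end of the second quarter. From then on the two sites protect each other until the brick ends.

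It therefore suffices to find, with positive probability, a function $F$ such that
$$F(0)=0,\qquad |F(k+1)-F(k)|=1,\qquad (F(k),k)\text{ is open}\qquad(k\ge0). \tag{5}$$

**Finding $F$.** Consider walks in $\Lambda$ that start at a point with $j\le1$ and take *right steps* $(2,0)$ or *left steps* $(-1,\pm1)$. Call a walk *admissible* if each of its right steps starts from a closed brick. Call a point *reached* if some admissible walk, possibly of length zero, ends there. By erasing loops, we may take this walk to be self-avoiding.

At most $3^\ell$ self-avoiding walks of length $\ell$ end at a given point $(j,k)$. If such a walk has $a$ right steps, then $2a-(\ell-a)\ge j-1$. It is therefore admissible with probability at most $4^{-3a}\le4^{-(\ell+j-1)}$. For $j\ge2$ this gives
$$\mathbb P\bigl((j,k)\text{ is reached}\bigr)\le4^{1-j}\sum_{\ell\ge1}(3/4)^\ell=12\cdot4^{-j}. \tag{6}$$

By (6), almost surely each row $k$ contains only finitely many reached points. It contains at least one, namely its point with $j\le 1$. Let $F(k)$ be the largest $j$ such that $(j,k)$ is reached.

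The brick $(F(k),k)$ is open, since otherwise a right step would reach further. Left steps show that $|F(k+1)-F(k)|\le1$, and parity forces equality. Finally, by (6),
$$\mathbb P(F(0)\neq0)\le12\,(4^{-2}+4^{-4}+\cdots)=\tfrac45 .$$
So (5) holds with probability at least $1/5$, and $\theta(\gamma)>0$. ∎

This completes the proof of the theorem.

## Appendix (not needed for the theorem): the two critical values coincide

Let $\gamma_c$ be the supremum of those $\gamma$ for which the dual process on $\mathbb Z$, started from $\{0\}$, survives with positive probability. This is the critical value of the infinite system [9]. Clearly $\gamma_c'\le\gamma_c$, and the question of equality is raised in [1, Section 4.2]. Equality follows from Durrett's edge-speed argument [7] and Kuczek's break points [11]. No novelty is claimed for the method.

**Proposition.** *We have $\gamma_c'=\gamma_c$. Hence the conclusion of (a) holds for all $0<\gamma<\gamma_c$.*

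We use Birkhoff's ergodic theorem and the following case of Liggett's subadditive ergodic theorem [12, Theorem VI.2.6]. Suppose that random variables $X_{j,n}$, $0\le j<n$, satisfy:

- $X_{0,n}\le X_{0,j}+X_{j,n}$;
- the law of $(X_{j,j+k})_{k\ge1}$ does not depend on $j$;
- $(X_{nk,(n+1)k})_{n\ge0}$ is i.i.d. for each $k$;
- $\mathbb EX_{0,1}^+<\infty$.

Then $X_{0,n}/n$ converges almost surely to $\lim_n\mathbb EX_{0,n}/n\in[-\infty,\infty)$.

*Proof.* Fix $\gamma<\gamma_1<\gamma_c$. All processes below are dual processes on $\mathbb Z$. Let $r_n^A$ be the rightmost occupied site at time $n$ when starting from $A$, with $\max\emptyset=-\infty$. Put $r_n=r_n^{(-\infty,0]}$. This variable is integrable: it is at most a Poisson variable, and at least the rightmost nonpositive site with no mark up to time $n$.

*Step 1: the edge has a speed.* Let $r_j+X_{j,n}$ be the rightmost site reached at time $n$ by paths from $(-\infty,r_j]\times\{j\}$. Liggett's theorem gives
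$$r_n/n\to\alpha(\gamma):=\lim_n\mathbb Er_n/n\quad\text{almost surely}.$$
If $\alpha(\gamma_1)$ were negative, then by reflection the process from $\{0\}$ at rate $\gamma_1$ would eventually lie strictly to the left and strictly to the right of $0$, and so would die. Hence $\alpha(\gamma_1)\ge0$.

*Step 2: $\alpha:=\alpha(\gamma)$ is positive.* Let $A\subset(-\infty,x-1]$ be infinite and let $A'\supset A\cup\{x\}$. The path description gives
$$r_n^{A'}-r_n^{A}\ \ge\ \bigl(r_n^{\{x\}}-r_n^{(-\infty,x-1]}\bigr)^+=r_n^{(-\infty,x]}-r_n^{(-\infty,x-1]}. \tag{7}$$
The right side has mean $1$ by translation invariance.

Add extra leak marks at rate $\gamma_1-\gamma$. Let $\zeta^j$ be the process from $(-\infty,0]$ that uses the extra marks only after time $j$. Then $\zeta^j\subset\zeta^{j+1}$, and the two agree up to time $j$.

With a probability $c>0$ that does not depend on $j$, the only mark at the sites $r_j$ and $r_j+1$ during $(j,j+1]$ is one extra leak at $r_j$. On that event, (7) applies from time $j+1$ onwards with $x=r_j$. Thus
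$$\mathbb E\max\zeta^{j+1}_n\ge\mathbb E\max\zeta^j_n+c\qquad(0\le j<n).$$
Summing over $j$ and dividing by $n$ gives $\alpha\ge\alpha(\gamma_1)+c>0$.

*Step 3: some path tends to $+\infty$.* Let $u(t)$ be the probability that the process from $\{0\}$ is alive at time $t$, so that $u(\infty)>0$. Let $E_n$ be the event that the process started from the point $(r_n,n)$ survives forever.

Suppose a path from $(r_j,j)$ lasts until time $n>j$. By crossing, it meets any path from $(-\infty,0]\times\{0\}$ to $(r_n,n)$. So there is a path from $(r_j,j)$ to $(r_n,n)$. By the Markov property, for $n_1<\dots<n_l$,
$$\mathbb P(E_{n_1}\cap\dots\cap E_{n_l})=u(n_2-n_1)\cdots u(n_l-n_{l-1})\,u(\infty).$$
The indicators of the $E_n$ therefore form a stationary sequence with positive mean.

By Birkhoff's theorem, with positive probability the times $n_1<n_2<\cdots$ at which $E_n$ occurs have a positive density, and then $n_{i+1}/n_i\to1$. On this event, concatenation gives an infinite path $\pi$ through all the points $(r_{n_i},n_i)$.

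The largest leftward displacement of paths from $(r_n,n)$ within time $\alpha n/4$ is dominated by a Poisson variable of mean $\alpha n/4$. By Borel–Cantelli it is at most $\alpha n/2$ for all large $n$. Since $r_n/n\to\alpha$, it follows that $\pi(t)\to+\infty$.

The path $\pi$ then attains its minimum, and does so at some rational time. By countability, there are a site $x$ and a rational $q$ such that, with positive probability, an infinite path from $(x,q)$ stays in $[x,\infty)$. By translation invariance, $\theta(\gamma)>0$. ∎

## References

1. M. André, A result of metastability for an infinite system of spiking neurons, *J. Stat. Phys.* 177 (2019). arXiv:1905.07053.
2. M. André, Convergence of the temporal averages of a metastable system of spiking neurons. arXiv:2201.12147.
3. M. André and L. Planche, The effect of graph connectivity on metastability in a stochastic system of spiking neurons, *Stochastic Process. Appl.* 131 (2021). arXiv:1910.00055.
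4. M. Brown and G. Ge, Exponential approximations for two classes of aging distributions, *Ann. Probab.* 12 (1984), 869–875.
5. M. Cassandro, A. Galves, E. Olivieri and M. E. Vares, Metastable behavior of stochastic dynamics: a pathwise approach, *J. Stat. Phys.* 35 (1984), 603–634.
6. N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow, Lipschitz percolation, *Electron. Commun. Probab.* 15 (2010), 14–21.
7. R. Durrett, On the growth of one dimensional contact processes, *Ann. Probab.* 8 (1980), 890–907.
8. R. Durrett, Oriented percolation in two dimensions, *Ann. Probab.* 12 (1984), 999–1040.
9. P. A. Ferrari, A. Galves, I. Grigorescu and E. Löcherbach, Phase transition for infinite systems of spiking neurons, *J. Stat. Phys.* 172 (2018). arXiv:1802.07829.
10. T. E. Harris, Additive set-valued Markov processes and graphical methods, *Ann. Probab.* 6 (1978), 355–378.
11. T. Kuczek, The central limit theorem for the right edge of supercritical oriented percolation, *Ann. Probab.* 17 (1989), 1322–1332.
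12. T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.
13. T. S. Mountford, A metastable result for the finite multidimensional contact process, *Canad. Math. Bull.* 36 (1993), 216–226.
14. E. A. Peköz and A. Röllin, New rates for exponential approximation and the theorems of Rényi and Yaglom, *Ann. Probab.* 39 (2011), 587–608.
15. B. Schapira and D. Valesin, Extinction time for the contact process on general graphs, *Probab. Theory Related Fields* 169 (2017). arXiv:1509.04133.
16. R. H. Schonmann, Metastability for the contact process, *J. Stat. Phys.* 41 (1985), 445–464.
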